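# A short proof of Neguț's duality theorem for shuffle algebras of arbitrary quivers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neguț proved that, for any quiver with parameters, the subalgebra of the shuffle algebra generated in degree one is the annihilator of the relations of the opposite quantum loop algebra. We give a short elementary proof, valid over any field. A convexity inequality shows that certain shuffle products stay inside a fixed polytope, and the theorem then reduces to the solvability of one finite linear system. We also give short proofs of Neguț's two companion theorems on wheel conditions and relations.

## 1. The theorem

### 1.1. Definitions

We follow [N1], which builds on [E, FO]. Fix a field $\mathbb K$, a finite set $I$ of *colours*, and rational functions
$$\zeta_{ij}(x)=\frac{\tilde\zeta_{ij}(x)}{(1-x)^{\delta_{ij}}},\qquad 0\ne\tilde\zeta_{ij}\in\mathbb K[x^{\pm1}]\qquad(i,j\in I).$$

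**Quadratic algebras.** The algebra $\widetilde{\mathbf U}^+$ has generators $e_{i,d}$ for $i\in I$ and $d\in\mathbb Z$. With $e_i(x)=\sum_d e_{i,d}x^{-d}$, its relations are
$$e_i(x)e_j(y)\,\zeta_{ji}(y/x)=e_j(y)e_i(x)\,\zeta_{ij}(x/y),$$
where the denominator is cleared if $i=j$. Let $\widetilde{\mathbf U}^-$ be the opposite algebra, with generators written $f_{i,d}$.

**Shuffle algebras.** For $\mathbf n\in\mathbb N^I$, let $X=X_{\mathbf n}$ be a set with $n_i$ elements of colour $i$, and put $n=|X|$. As a subscript of $\zeta$, $e$ or $f$, an element of $X$ stands for its colour. Let $\mathfrak S$ be the group of colour-preserving permutations of $X$, and put
$$\mathcal O_X=\mathbb K[z_a^{\pm1}:a\in X],\qquad \mathcal V_{\mathbf n}=\mathcal O_X^{\mathfrak S},\qquad \operatorname{Sym}=\sum_{\rho\in\mathfrak S}\rho .$$
The algebra $\mathcal V^+=\bigoplus_{\mathbf n}\mathcal V_{\mathbf n}$ has the product
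$$R*R'=\sum_{X=Y\sqcup Y'}R(z_Y)\,R'(z_{Y'})\prod_{a\in Y,\ b\in Y'}\zeta_{ab}(z_a/z_b),$$
summed over decompositions with the colour counts of $R$ and $R'$. The poles cancel because alternating polynomials are divisible by the Vandermonde determinant. This can be checked over $\mathbb Z$ with indeterminate coefficients, so it holds in every characteristic. Let $\mathcal V^-=\bigoplus_{\mathbf n}\mathcal V_{-\mathbf n}$ be the opposite algebra.

**Words.** A *word* is a pair $w=(\sigma,d)$, where $\sigma$ is a total order $a_1<\dots<a_n$ on $X$ and $d\in\mathbb Z^X$. Put
$$e_w=e_{a_1,d_{a_1}}\cdots e_{a_n,d_{a_n}},\qquad f_w=f_{a_1,-d_{a_1}}\cdots f_{a_n,-d_{a_n}}.$$
The homomorphisms $\widetilde\Upsilon^\pm:\widetilde{\mathbf U}^\pm\to\mathcal V^\pm$ send $e_{i,d}$ and $f_{i,d}$ to the $d$-th power of a single variable of colour $i$. Thus
$$\widetilde\Upsilon^+(e_w)=\operatorname{Sym}\Big[z^{d}\prod_{a<_\sigma b}\zeta_{ab}(z_a/z_b)\Big],\qquad 
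\widetilde\Upsilon^-(f_w)=\operatorname{Sym}\Big[z^{-d}\prod_{a<_\sigma b}\zeta_{ba}(z_b/z_a)\Big].\tag{1}$$

**Pairings.** The *$\sigma$-expansion* is the formal expansion in the region $|z_{a_1}|\ll\dots\ll|z_{a_n}|$. That is, each factor $G(z_a/z_b)$ with $a<_\sigma b$ is expanded using the Laurent series of $G$ at $0$. Write $\operatorname{CT}_\sigma$ for the constant term of this expansion, and $\bar\sigma$ for the reversed order. For $R^\pm\in\mathcal V_{\pm\mathbf n}$ define
$$\langle e_w,R^-\rangle=\operatorname{CT}_{\bar\sigma}\frac{z^dR^-}{\prod_{a<_\sigma b}\zeta_{ba}(z_b/z_a)},\qquad
\langle R^+,f_w\rangle=\operatorname{CT}_{\sigma}\frac{z^{-d}R^+}{\prod_{a<_\sigma b}\zeta_{ab}(z_a/z_b)}.\tag{2}$$
Elements with different colour counts pair to zero.

We recall why (1) and (2) are well defined. For $G=\sum G_dz^d\in\mathcal O_X$ put $e_\sigma(G)=\sum G_d\,e_{(\sigma,d)}$. Suppose that $a$ immediately precedes $b$ in $\sigma$, and let $\sigma'$ be obtained by swapping them. Let $\epsilon_{ab}=1-z_a/z_b$ if $a,b$ have the same colour, and $\epsilon_{ab}=1$ otherwise. The relations of $\widetilde{\mathbf U}^+$ are spanned by
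$$e_\sigma\big(G\,\epsilon_{ab}\,\zeta_{ba}(z_b/z_a)\big)=e_{\sigma'}\big(G\,\tilde\zeta_{ab}(z_a/z_b)\big).\tag{3}$$
The two sides give the same rational function in (1), and likewise in (2). In (2) the denominator of the pair $\{a,b\}$ cancels, so the two expansions also agree. The same applies to $\widetilde{\mathbf U}^-$.

Finally, put $K^\pm=\ker\widetilde\Upsilon^\pm$ and $\mathbf U^\pm=\widetilde{\mathbf U}^\pm/K^\pm$, and define
$$\mathcal S^+=\{R\in\mathcal V^+:\langle R,K^-\rangle=0\},\qquad \mathcal S^-=\{R\in\mathcal V^-:\langle K^+,R\rangle=0\}.$$

> **Theorem A.** We have $\mathcal S^\pm=\operatorname{Im}\widetilde\Upsilon^\pm$, so $\widetilde\Upsilon^\pm$ induce isomorphisms $\mathbf U^\pm\cong\mathcal S^\pm$. The pairings (2) descend to pairings
> $$\mathbf U^+\otimes\mathcal S^-\to\mathbb K,\qquad \mathcal S^+\otimes\mathbf U^-\to\mathbb K,$$
> which are non-degenerate in both arguments and coincide under these isomorphisms.

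### 1.2. Previous work

In characteristic $0$, Theorem A is the main theorem of Neguț [N1, Theorems 1.2 and 2.11]. His proof adapts the method of [N2], which rests on the loop words of Neguț and Tsymbaliuk [NT1]. Special cases appear in [N2, N3, NSS]. The framework remains in use [N4, NT2], and [N4] quotes the non-degeneracy statement from [N1]. I know of no other proof in this generality.

The proof in [N1] has four main steps.

1. A straightening algorithm, taken from [N2, Proposition 3.11], rewrites every word in terms of "non-increasing" words.
2. These words are shown to form a basis of $\widetilde{\mathbf U}^+$.
3. The pairings between them are encoded in an infinite graph, whose connected components are finite by [N2, Lemma 3.18].
4. The image of $\widetilde\Upsilon^\pm$ is decomposed into orthogonal finite-dimensional blocks, and each element of $\mathcal S^\mp$ is shown to pair with only finitely many blocks.

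### 1.3. What is new

Section 2 proves Theorem A without any of these steps. It never rewrites a word, and it uses nothing beyond finite-dimensional linear algebra. The new ingredient is Lemma 2(a): a shuffle product whose leading exponent is sorted and lies in a large permutohedron has all its exponents in the same permutohedron. The proof works in every characteristic. It also gives an explicit finite list of products that suffices to express a given element of $\mathcal S^\pm$.

Section 3 is not needed for Theorem A. It reproves the other two theorems of the introduction of [N1], with the refinement that only strongly connected configurations contribute.

Several ingredients have earlier sources, although all are proved here. Lemma 1 and the leading-monomial argument of Lemma 2(b) are versions of arguments in [N1, N2]. Quadratic bounds on partial sums of exponents occur in [NSS] and in the proof of [N1, Theorem 1.10], where they are combined with straightening to find generators of $K^\pm$. Similar polytopes define slope subalgebras [N5] and the "windows" of [ŠV, HS, P].

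## 2. Proof of Theorem A

The degree $\mathbf n=0$ is trivial, so fix $\mathbf n\neq0$ and write $V=\mathcal O_X^{\mathfrak S}$.

### 2.1. A common form for the two signs

Write $\zeta_{ij}(x)=x^{s_{ij}}\eta_{ij}(x)$ with $\eta_{ij}$ regular and non-zero at $x=0$. The monomial $(z_a/z_b)^{s_{ab}-s_{ba}}$ is unchanged when $a$ and $b$ are interchanged. Its product $\mu$ over all unordered pairs $\{a,b\}\subseteq X$ is therefore a well-defined $\mathfrak S$-invariant monomial.

We have $\mathcal V_{\mathbf n}=V$. In this section we identify $\mathcal V_{-\mathbf n}$ with $V$ by $R(z)\mapsto\mu\cdot R(z^{-1})$. For a word $w=(\sigma,d)$ put
$$g_w^+=z^d\prod_{a<_\sigma b}\zeta_{ab}(z_a/z_b),\qquad g_w^-=\mu\, z^d\prod_{a<_\sigma b}\zeta_{ba}(z_a/z_b),$$
$$E_w^\pm=\operatorname{Sym}g_w^\pm\in V,\qquad c_w^\pm(R)=\operatorname{CT}_\sigma\big(R/g_w^\pm\big)\quad(R\in V).$$
Formulas (1) and (2) become
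$$\widetilde\Upsilon^+(e_w)=E_w^+,\qquad\widetilde\Upsilon^-(f_w)=E_w^-,\qquad\langle R,f_w\rangle=c_w^+(R),\qquad\langle e_w,R\rangle=c_w^-(R).$$

Define the *leading exponent* $\ell=\ell(w)\in\mathbb Z^X$ by $z^\ell=z^d\prod_{a<_\sigma b}(z_a/z_b)^{s_{ab}}$. The factor $\mu$ was chosen so that the same $\ell$ serves both signs:
$$g_w^+=z^{\ell}\prod_{a<_\sigma b}\eta_{ab}(z_a/z_b),\qquad g_w^-=z^{\ell}\prod_{a<_\sigma b}\eta_{ba}(z_a/z_b).\tag{4}$$
Every pair $(\sigma,\ell)$ comes from exactly one word.

**Lemma 1.** *For all words $v,w$ we have $c_w^+(E_v^+)=c_v^-(E_w^-)$. Consequently*
$$\langle\widetilde\Upsilon^+(e),f\rangle=\langle e,\widetilde\Upsilon^-(f)\rangle\qquad(e\in\widetilde{\mathbf U}^+,\ f\in\widetilde{\mathbf U}^-).\tag{5}$$

*Proof.* Let $v=(\sigma,d)$ and $w=(\tau,d')$, and put $\varphi_{ab}(x)=\zeta_{ba}(1/x)/\zeta_{ab}(x)$. The pairs on which $\sigma$ and $\tau$ agree cancel, leaving
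$$\frac{g_v^+}{g_w^+}=z^{d-d'}\prod_{a<_\tau b,\ b<_\sigma a}\varphi_{ab}(z_a/z_b),\qquad
\frac{g_w^-}{g_v^-}=z^{d'-d}\prod_{a<_\tau b,\ b<_\sigma a}\varphi_{ab}(z_b/z_a).$$
In the $\tau$-expansion of the first function and in the $\sigma$-expansion of the second, each $\varphi_{ab}$ is expanded at $0$. The two series thus differ by the substitution $z\mapsto z^{-1}$, and they have the same constant term $\beta(v,w)$. Renaming variables gives $\beta(\rho v,\rho w)=\beta(v,w)$ for $\rho\in\mathfrak S$. Hence
$$c_w^+(E_v^+)=\sum_\rho\beta(\rho v,w)=\sum_\rho\beta(v,\rho^{-1}w)=c_v^-(E_w^-).\qquad\blacksquare$$

### 2.2. The polytope

Choose $m\ge0$ such that every $\eta_{ij}$ has a pole of order at most $m$ at $\infty$. Fix integers $D$ and $M\ge mn^2/4$, and put
$$h(k)=\frac{kD}{n}-Mk(n-k),\qquad\text{so that}\qquad \frac{h(k-1)+h(k+1)}2=h(k)+M.$$
Writing $\ell(A)=\sum_{a\in A}\ell_a$, define
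$$P=\{\ell\in\mathbb Z^X:\ \ell(X)=D,\ \ \ell(A)\ge h(|A|)\text{ for all }A\subseteq X\}.$$
This set is finite, since the coordinates are bounded below and have a fixed sum.

Let $V_P\subseteq V$ consist of the polynomials all of whose exponents lie in $P$. Any homogeneous element of $V$ of degree $D$ lies in $V_P$ once $M$ is large.

Let $T$ be the finite set of words $w=(\sigma,d)$ such that $\ell(w)$ lies in $P$ and is weakly increasing along $\sigma$.

**Lemma 2.** *For either sign:*

*(a) if $w\in T$, then $E_w^\pm\in V_P$;*

*(b) if $R\in V_P$ and $c_w^\pm(R)=0$ for all $w\in T$, then $R=0$.*

*Proof.* (a) For $A\subseteq X$ and a rational function $G$, substitute $z_a\mapsto tz_a$ for all $a\in A$, and let $\nu_A(G)$ be the order of vanishing at $t=0$. This is a valuation. On a Laurent polynomial it equals the minimum of $\ell(A)$ over the exponents $\ell$ that occur.

The Laurent polynomial $E_w^\pm$ is homogeneous of degree $D$, and it is a sum of permuted copies of $g_w^\pm$. Since the bounds defining $P$ depend only on $|A|$, it suffices to prove that
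$$\nu_A(g_w^\pm)\ge h(k)\qquad\text{for all }A\subseteq X,\text{ where }k=|A|.$$

Number $X$ as $1,\dots,n$ along $\sigma$, so that $\ell=\ell(w)$ satisfies $\ell_1\le\dots\le\ell_n$. In (4), the factor of a pair $a<b$ has $\nu_A=0$ unless $a\notin A$ and $b\in A$. In that case it has $\nu_A\ge-m$.

If $A=\{1,\dots,k\}$, there are no such pairs, so $\nu_A(g_w^\pm)=\ell(A)\ge h(k)$.

Otherwise $0<k<n$, and the largest element of $A$ is at least $k+1$. Put $L_j=\ell_1+\dots+\ell_j$, so that $L_j\ge h(j)$. Since $\ell$ is weakly increasing,
$$\ell(A)\ \ge\ L_{k-1}+\ell_{k+1}\ \ge\ \frac{L_{k-1}+L_{k+1}}{2}\ \ge\ h(k)+M.$$
There are at most $k(n-k)\le n^2/4$ pairs with $a\notin A$ and $b\in A$. Hence $\nu_A(g_w^\pm)\ge h(k)+M-mn^2/4\ge h(k)$.

(b) Suppose $R\ne0$. Among all exponents $\ell$ of $R$ and all orders $\sigma=(a_1<\dots<a_n)$, choose a pair for which $(\ell_{a_1},\dots,\ell_{a_n})$ is lexicographically smallest. This sequence is weakly increasing, so the word $w$ with order $\sigma$ and leading exponent $\ell$ lies in $T$.

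By (4), $c_w^\pm(R)$ is the coefficient of $z^\ell$ in $RH$, where $H$ is a power series in the ratios $z_a/z_b$, $a<_\sigma b$, with constant term $H_0\ne0$. Multiplication by such a ratio strictly increases exponents in the lexicographic order given by $\sigma$. Since $\ell$ is the smallest exponent of $R$ in that order, $c_w^\pm(R)$ equals $H_0$ times the coefficient of $z^\ell$ in $R$. This is non-zero. $\blacksquare$

### 2.3. Conclusion

Identity (5) gives $\operatorname{Im}\widetilde\Upsilon^\pm\subseteq\mathcal S^\pm$.

Conversely, let $R\in\mathcal S^-$. The maps (1) and the pairings (2) respect the gradings by colour count and by homogeneous degree. We may therefore assume that $R\in V$ is homogeneous of some degree $D$. Choose $M\ge mn^2/4$ with $R\in V_P$. Consider the finite linear system
$$\sum_{w\in T}c_v^-(E_w^-)\,\alpha_w=c_v^-(R)\qquad(v\in T)\tag{6}$$
in the unknowns $\alpha_w\in\mathbb K$. It is solvable if every linear relation among its left-hand sides also holds among its right-hand sides.

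So suppose that $\sum_{v\in T}\lambda_v\,c_v^-(E_w^-)=0$ for all $w\in T$, and put $E=\sum_{v\in T}\lambda_vE_v^+$. Lemma 1 gives $c_w^+(E)=0$ for all $w\in T$. Lemma 2(a) gives $E\in V_P$, so $E=0$ by Lemma 2(b). This means that $\sum_v\lambda_ve_v\in K^+$. Since $R\in\mathcal S^-$, we get
$$\sum_v\lambda_v\,c_v^-(R)=\Big\langle\sum_v\lambda_ve_v,\ R\Big\rangle=0.$$

Thus (6) has a solution $(\alpha_w)$. The polynomial $R-\sum_w\alpha_wE_w^-$ lies in $V_P$ by Lemma 2(a), and it is killed by $c_v^-$ for every $v\in T$. By Lemma 2(b),
$$R=\sum_{w\in T}\alpha_wE_w^-\in\operatorname{Im}\widetilde\Upsilon^-.$$
Both lemmas are symmetric in the two signs, so the same argument gives $\mathcal S^+=\operatorname{Im}\widetilde\Upsilon^+$.

The pairings descend by the definition of $\mathcal S^\pm$. By (5) they give one and the same pairing $\mathcal S^+\otimes\mathcal S^-\to\mathbb K$. By Lemma 2(b), applied to a non-zero homogeneous component, every non-zero element of $\mathcal S^+$ or $\mathcal S^-$ pairs non-trivially with some word. So this pairing is non-degenerate in both arguments. Theorem A is proved. $\blacksquare$

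The proof also gives an effective statement.

**Corollary.** *For every $D$ and every $M\ge mn^2/4$, the space $\mathcal S^\pm\cap V_P$ is spanned by the $E_w^\pm$ with $w\in T$. For both signs, its dimension is the rank of the matrix $\big(c_v^-(E_w^-)\big)_{v,w\in T}$.*

The second assertion follows from the first by Lemmas 1 and 2(b).

## 3. The two companion theorems

As in the corresponding part of [N1], assume now that $\operatorname{char}\mathbb K=0$ and that every $\tilde\zeta_{ij}$ splits over $\mathbb K$. We drop the identification made in §2.1.

For $p\in(\overline{\mathbb K}^\times)^X$, let $\Gamma_p$ be the directed graph on $X$ with an arrow $a\to b$ whenever $a\ne b$ and $\tilde\zeta_{ab}(p_a/p_b)=0$. Call $p$ a *strong wheel* if $|X|\ge2$ and $\Gamma_p$ is strongly connected. A wheel in the sense of [N1] only requires a directed cycle.

For a strong wheel, each ratio $p_a/p_b$ is a product of fewer than $n$ roots of the $\tilde\zeta_{ij}$. Hence the strong wheels up to scaling form a finite set
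$$\Omega_X\subseteq(\mathbb K^\times)^X/\mathbb K^\times.$$
Let $\mathfrak m_p=(p_bz_a-p_az_b)_{a,b\in X}\subseteq\mathcal O_X$ be the ideal of the line through $p$.

> **Theorem B** (cf. [N1, Theorem 1.8]). For all $\mathbf k\in\mathbb N^I$ and $p\in(\mathbb K^\times)^{X_{\mathbf k}}/\mathbb K^\times$ there are homogeneous ideals $\mathcal I_{p,\mathbf k}\subseteq\mathcal O_{X_{\mathbf k}}$, each containing a power of $\mathfrak m_p$, such that for all $\mathbf n$
> $$\mathcal S^\pm\cap\mathcal V_{\pm\mathbf n}=\mathcal V_{\pm\mathbf n}\cap\bigcap_{\mathbf k\le\mathbf n}\ \bigcap_p\ \bigcap_{\iota}\ \iota(\mathcal I_{p,\mathbf k})\,\mathcal O_{X_{\mathbf n}}.$$
> Here $\iota$ runs over the colour-preserving injections $X_{\mathbf k}\to X_{\mathbf n}$. Moreover, $\mathcal I_{p,\mathbf k}=(1)$ unless $p$ is a strong wheel.

> **Theorem C** (cf. [N1, Theorem 1.10]). The two-sided ideal $K^\pm$ is generated by finite sets $W_{p,\pm\mathbf n,d}$ of elements of degree $(\pm\mathbf n,d)$, indexed by $\mathbf n\in\mathbb N^I$, $d\in\mathbb Z$ and $p\in(\mathbb K^\times)^{X_{\mathbf n}}/\mathbb K^\times$. These sets are empty unless $p$ is a strong wheel. In particular, finitely many generators suffice in each degree.

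By Theorem A, the statements concern the image and the kernel of $\widetilde\Upsilon^\pm$. Since $\widetilde\Upsilon^-$ is the opposite of $\widetilde\Upsilon^+$, it suffices to treat the sign $+$.

For $\varnothing\ne Y\subsetneq X$ write $Y'=X\setminus Y$ and
$$u_Y=\prod_{a\in Y,\ b\in Y'}\tilde\zeta_{ab}(z_a/z_b).$$
Also put $g_\sigma=\prod_{a<_\sigma b}\zeta_{ab}(z_a/z_b)$ and $\mathfrak m=\prod_{p\in\Omega_X}\mathfrak m_p$. Tensor products are over $\mathbb K$.

**Lemma 3.** *Let $|X|\ge2$, and let $N$ be a finitely generated graded $\mathcal O_X$-module killed by a power of every $u_Y$. Then for large $r$ we have $\mathfrak m^rN=0$ and $N\cong\bigoplus_{p\in\Omega_X}N/\mathfrak m_p^rN$. Each graded piece of $N$ is finite-dimensional.*

*Proof.* All the $u_Y$ vanish at $p$ exactly when an arrow of $\Gamma_p$ leaves every non-empty proper subset of $X$. This says that $p$ is a strong wheel. The Nullstellensatz therefore gives $\mathfrak m^rN=0$ for large $r$. The ideals $\mathfrak m_p$ are homogeneous and pairwise comaximal, so the Chinese remainder theorem gives the graded decomposition. Each summand has a finite filtration whose quotients are finitely generated graded modules over $\mathcal O_X/\mathfrak m_p\cong\mathbb K[x^{\pm1}]$. Such modules have finite-dimensional graded pieces. $\blacksquare$

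### Proof of Theorem B

This is a shortened form of the commutative algebra argument in [N1].

Let $J_X\subseteq\mathcal O_X$ be the ideal generated by the products $\prod_{a<_\sigma b}\tilde\zeta_{ab}(z_a/z_b)$ for all orders $\sigma$. Let $\Delta_X$ be the product of the Vandermonde determinants of the colours. Up to units, the generators of $J_X$ are the $\Delta_Xg_\sigma$. It follows that
$$\operatorname{Im}\widetilde\Upsilon^+\cap\mathcal V_{\mathbf n}=\mathcal V_{\mathbf n}\cap(J_X:\Delta_X).\tag{7}$$
Indeed, $\subseteq$ follows from (1). For $\supseteq$, write $R=\sum_\sigma G_\sigma g_\sigma$ with $G_\sigma\in\mathcal O_X$ and average over $\mathfrak S$.

If $|X|\le1$, then $J_X=(1)$. If $|X|\ge2$, put $J'=\bigcap_{Y\subsetneq X}J_Y\mathcal O_X$, which contains $J_X$. For $\varnothing\ne Y\subsetneq X$ we have
$$J'\subseteq(J_Y\otimes\mathcal O_{Y'})\cap(\mathcal O_Y\otimes J_{Y'})=J_Y\otimes J_{Y'}.$$
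Concatenating orders shows that $u_Y(J_Y\otimes J_{Y'})\subseteq J_X$. So every $u_Y$ kills $J'/J_X$, and by Lemma 3 a power of $\mathfrak m$ does too.

Apply the Artin–Rees lemma to $J'/J_X\subseteq\mathcal O_X/J_X$. For some constant $c$ and all large $r$ it gives
$$(J'/J_X)\cap\mathfrak m^r(\mathcal O_X/J_X)\subseteq\mathfrak m^{r-c}(J'/J_X)=0.$$
By comaximality, this says that $J_X=J'\cap\bigcap_{p\in\Omega_X}(J_X+\mathfrak m_p^r)$. Fix such an $r=r(X)$ depending only on the colour count of $X$. Induction on $|X|$ gives
$$J_X=\bigcap_{Y\subseteq X}\ \bigcap_{p\in\Omega_Y}\big(J_Y+\mathfrak m_p^{r(Y)}\big)\mathcal O_X.\tag{8}$$

For any ideal $Q\subseteq\mathcal O_Y$ we have $(Q\mathcal O_X:\Delta_X)=(Q:\Delta_Y)\mathcal O_X$. To see this, work in $(\mathcal O_Y/Q)[z_b^{\pm1}:b\notin Y]$. There $\Delta_Y$ acts coefficientwise. Each linear factor of $\Delta_X/\Delta_Y$ is, up to sign, monic in a variable outside $Y$, so it is not a zero divisor.

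For $Y=X_{\mathbf k}$, set $\mathcal I_{p,\mathbf k}=\big((J_Y+\mathfrak m_p^{r(Y)}):\Delta_Y\big)$ if $p\in\Omega_Y$, and $\mathcal I_{p,\mathbf k}=(1)$ otherwise. This construction is compatible with colour-preserving bijections, so (7) and (8) give the theorem. $\blacksquare$

### Proof of Theorem C

In [N1] this theorem is deduced from the wheel conditions by duality and a further straightening argument. We work instead with the syzygies of the $g_\sigma$.

Let $F_X$ be the free graded $\mathcal O_X$-module with a degree-zero basis element $[\sigma]$ for each order on $X$. Let $Z_X$ be the kernel of the $\mathcal O_X$-linear map
$$\phi_X:F_X\to\operatorname{Frac}\mathcal O_X,\qquad[\sigma]\mapsto g_\sigma.$$
The module $Z_X$ is graded, and it is finitely generated because $\mathcal O_X$ is Noetherian.

Define a $\mathbb K$-linear map $\pi$ from $F_X$ onto the part of $\widetilde{\mathbf U}^+$ of colour count $\mathbf n$ by $\pi(G[\sigma])=e_\sigma(G)$. It is $\mathfrak S$-invariant, and $\widetilde\Upsilon^+\circ\pi=\operatorname{Sym}\circ\,\phi_X$. If $\pi(\xi)\in K^+$, then the $\mathfrak S$-average of $\xi$ lies in $Z_X$ and has the same image under $\pi$. Hence $\pi(Z_X)=K^+_{\mathbf n}$, the part of $K^+$ of colour count $\mathbf n$. This is zero for $n\le1$, so assume $n\ge2$.

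Concatenation identifies $F_Y\otimes F_{Y'}$ with the submodule of $F_X$ spanned by the orders in which $Y$ precedes $Y'$. The map $\pi$ turns concatenation into multiplication. On this submodule, $\phi_X$ is $\phi_Y\otimes\phi_{Y'}$ times a fixed non-zero rational function. Therefore
$$Z_X\cap(F_Y\otimes F_{Y'})=Z_Y\otimes F_{Y'}+F_Y\otimes Z_{Y'}.\tag{9}$$

Let $Z'\subseteq Z_X$ be the graded submodule generated by the modules (9), for all $\varnothing\ne Y\subsetneq X$, and by the elements
$$\epsilon_{ab}\,\zeta_{ba}(z_b/z_a)\,[\sigma]-\tilde\zeta_{ab}(z_a/z_b)\,[\sigma'],\tag{10}$$
with notation as in (3). By (3), $\pi$ kills every multiple of (10). By (9), $\pi(Z')$ therefore lies in the two-sided ideal generated by the $K^+_{\mathbf k}$ with $|\mathbf k|<n$.

Fix $Y$. If $Y$ does not precede $Y'$ in an order $\sigma'$, then some $b\in Y'$ immediately precedes some $a\in Y$. By (10), $u_Y[\sigma']$ is congruent modulo $Z'$ to a multiple of $[\sigma]$, where $\sigma$ has this pair swapped. At most $n^2$ such swaps move $Y$ in front of $Y'$, so
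$$u_Y^{n^2}F_X\subseteq Z'+F_Y\otimes F_{Y'}.$$
Since $Z'\subseteq Z_X$, intersecting with $Z_X$ and using (9) gives $u_Y^{n^2}Z_X\subseteq Z'$.

Lemma 3 now applies to $N=Z_X/Z'$. For $p\in\Omega_X$ and $d\in\mathbb Z$, choose a basis of the degree-$d$ part of the $p$-summand of $N$. Lift this finite set to homogeneous elements of $Z_X$, and let $W_{p,\mathbf n,d}$ be its image under $\pi$. For all other $p$, let $W_{p,\mathbf n,d}$ be empty. These sets span $K^+_{\mathbf n}$ modulo $\pi(Z')$, so induction on $n$ completes the proof. $\blacksquare$
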